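\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\hh}{\mathbb{H}^1}
\newcommand{\sph}{\mathbb{S}^3}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Closed critical surfaces of the CR Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The round three-sphere contains closed Willmore surfaces of every genus. We show that the picture is very different for the \emph{CR Willmore energy} $E_2$, whose first variation is the obstruction to smoothness in the singular CR Yamabe problem. In every strictly pseudoconvex CR three-manifold, closed critical surfaces have non-negative Euler characteristic. In the CR sphere, the only connected one with positive Euler characteristic is, up to CR automorphisms, the \emph{shifted Heisenberg sphere}. Tori are instead flexible: every isotopy class of embedded tori contains a critical one. However, all critical tori contain curves of characteristic points, because vertical planes are the only complete non-characteristic critical surfaces in the Heisenberg group. Consequently, the singular CR Yamabe problem has no solution smooth up to the boundary on any domain of the CR sphere with non-characteristic boundary.
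\end{abstract}
\maketitle

\section{Introduction}

In conformal geometry, closed critical points of the \emph{Willmore energy} are plentiful. The round three-sphere contains embedded ones of every genus \cite{La}, and the immersed critical spheres form infinitely many families \cite{Br}. These surfaces also have an analytic meaning: they are the boundaries along which the obstruction to smoothness in the \emph{singular Yamabe problem} vanishes \cite{GW,Gr}. In this paper we study the closed surfaces which play the same role in CR geometry.

\medskip
Let $S$ be a surface in a strictly pseudoconvex CR three-manifold. Its \emph{characteristic set} $S_0$ consists of the points where $S$ is tangent to the contact plane. Cheng \cite{Ch} discovered two CR invariant area elements $dA_1$ and $dA_2$ on $S\setminus S_0$. Cheng, Yang and Zhang \cite{CYZ} expressed them in pseudohermitian terms. In the Heisenberg group $\hh$, the second one gives the functional
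\begin{equation}\label{energy}
E_2(S)=\int_S dA_2=\int_S\left(V\alpha+\frac23\Big(Z\alpha+\frac12\alpha^2\Big)H+\frac2{27}H^3\right)\Theta\wedge e^1.
\end{equation}
Here $H$ is the \emph{horizontal mean curvature} and $\alpha$ is the \emph{fundamental function}. The remaining notation is explained in Section~\ref{sec_prel}.

We call $E_2$ the \emph{CR Willmore energy} because of its relation with the \emph{singular CR Yamabe problem}. Given a domain $\Omega$ and a contact form $\Theta$, this problem asks for a function $U$ such that
\begin{equation}\label{yamabe}
U>0\text{ in }\Omega,\qquad U=0\text{ on }\partial\Omega,\qquad U^{-2}\Theta\text{ has Webster curvature }-4.
\end{equation}
By \cite{CYZ}, if $\partial\Omega$ is closed and non-characteristic, the logarithmic coefficient in the renormalized volume of $U^{-2}\Theta$ is $2E_2(\partial\Omega)$. Moreover, the first variation of $E_2$ is the obstruction to the smoothness of $U$.

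\medskip
The form $dA_2$ need not be integrable near $S_0$. As in \cite{CYZ}, we therefore say that $S$ is \emph{critical} if the first variation of $E_2$ vanishes along variations supported away from $S_0$. These are the \emph{non-characteristic variations} of \cite{FPV}. All surfaces in this paper are of class $C^\infty$.

\medskip
Earlier work on critical surfaces consists of the Euler--Lagrange equation and of explicit solutions. In $\hh$, these include vertical planes, certain ruled surfaces and the paraboloid $t=\frac{\sqrt3}{2}|z|^2$ \cite{CYZ}. The closure of this paraboloid in the CR sphere $\sph=\hh\cup\{\infty\}$ is CR equivalent to the \emph{shifted Heisenberg sphere}
\begin{equation}\label{shifted}
\Big(|z|^2+\tfrac{\sqrt3}{2}\Big)^2+4t^2=1.
\end{equation}
Ho \cite{Ho} found examples in other manifolds, among them the Clifford torus in one particular Rossi sphere. To our knowledge, the basic global questions have remained open. Which genera occur among closed critical surfaces of $\sph$? Which spheres are critical? Is there any closed critical surface in $\sph$ without characteristic points, as required by the volume expansion above? Our first two results answer these questions.

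\begin{theorem}\label{thm_main}
Let $S$ be a closed, connected, critical surface immersed in $\sph$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $S$ is embedded, and is the image of the shifted Heisenberg sphere \eqref{shifted} under a CR automorphism;
\item[(ii)] $\chi(S)=0$, and $S_0$ is a non-empty finite union of disjoint smooth closed curves.
\end{itemize}
\end{theorem}

Thus the families of Willmore spheres collapse to a single surface, and higher genus disappears. One might expect the second alternative to be empty. It is in fact very large.

\begin{theorem}\label{thm_tori}
Every neighborhood of a Legendrian knot $\Gamma_0\subseteq\sph$ contains a smooth solid torus whose core is isotopic to $\Gamma_0$ and whose boundary is critical. Consequently, an isotopy class of closed, connected, embedded surfaces in $\sph$ contains a critical surface if and only if its genus is $0$ or $1$.
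\end{theorem}

These tori are explicit. They are swept out by horizontal lifts of a small lemniscate of Bernoulli, and they depend on a closed plane curve subject to one scalar condition.

\medskip
The restriction on the genus does not rely on the symmetries of $\sph$. It holds in every ambient manifold, with no assumption on curvature or torsion.

\begin{theorem}\label{thm_general}
Let $S$ be a closed, connected, critical surface immersed in a strictly pseudoconvex CR three-manifold. Then $S_0$ is the disjoint union of finitely many smooth closed curves and of exactly $\chi(S)$ isolated points. In particular, $\chi(S)\geq0$.
\end{theorem}

The existence of characteristic points in Theorem~\ref{thm_main} follows from a Bernstein-type theorem, which needs no stability, growth or graphical assumption.

\begin{theorem}\label{thm_bernstein}
A complete, connected, critical surface immersed in $\hh$ without characteristic points is a vertical plane.
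\end{theorem}

Combining Theorem~\ref{thm_main} with \cite{CYZ}, we find that the obstruction for \eqref{yamabe} cannot be removed by a suitable choice of non-characteristic boundary.

\begin{corollary}\label{cor_yamabe}
Let $\Omega\subseteq\sph$ be a domain with smooth, non-empty boundary. Assume that some component of $\partial\Omega$ is non-characteristic or has genus at least two. Then \eqref{yamabe} has no solution which is smooth up to the non-characteristic part of $\partial\Omega$.
\end{corollary}

Our approach to rigidity comes from the work of Fogagnolo, Pinamonti and Verzellesi on the total horizontal mean curvature \cite[Section 5.2]{FPV}. They classify the closed, mean convex solutions of a second-order hyperbolic equation by showing that one characteristic point determines the whole surface. A differential inequality along horizontal curves produces such a point, and a blow-up constrains the Hessian there. An energy estimate on small circles then gives local rigidity, which spreads by hyperbolic uniqueness.

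The Euler--Lagrange equation of $E_2$ has order four and a triple characteristic direction, so this scheme does not apply to it directly. The main new observation is that the equation can be written as
\begin{equation}\label{intro_el}
(Z+3\alpha)(Z+2\alpha)K+4K^2=0,\qquad K=Z\alpha+\frac12\alpha^2+\frac16H^2,
\end{equation}
where $Z$ is the unit horizontal tangent field. This is an ordinary differential equation along each horizontal curve of $S$, and we solve it in terms of quartic polynomials. The solution yields both Theorem~\ref{thm_bernstein} and the tori of Theorem~\ref{thm_tori}. Near an isolated characteristic point, \eqref{intro_el} forces the second-order equation $K=0$. After a CR normalization, the scheme of \cite{FPV} can then be carried out.

\medskip
Some other ingredients have precedents. The function $K$ is the one for which $dA_1=|K|^{3/2}\Theta\wedge e^1$. Cheng, Chiu, Yang and Zhang \cite{CCYZ} proved that the equation $K=0$ is hyperbolic, studied its Cauchy problem away from $S_0$, and classified its complete rotationally invariant solutions. The use of the Poincar\'e--Hopf theorem in Theorem~\ref{thm_general} follows Cheng, Hwang, Malchiodi and Yang \cite{CHMY}, who treated surfaces of bounded mean curvature. The parameter $p$ of Section~\ref{sec_el} reflects the known projective structure of Legendrian curves in $\sph$ (cf.\ \cite{CI,MS}).

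\medskip
We do not parametrize all the surfaces in Theorem~\ref{thm_main}(ii). It would be interesting to do so, and to understand which non-spherical CR manifolds contain critical spheres.

\subsection*{Plan of the paper}
Section~\ref{sec_prel} fixes the notation and states the results we quote. In Section~\ref{sec_el} we derive and solve \eqref{intro_el}, and we prove Theorem~\ref{thm_bernstein}. Section~\ref{sec_char} describes the characteristic set and contains the proof of Theorem~\ref{thm_general}. Theorem~\ref{thm_main} and Corollary~\ref{cor_yamabe} are proved in Section~\ref{sec_spheres}, and Theorem~\ref{thm_tori} in Section~\ref{sec_tori}.

\section{Preliminaries}\label{sec_prel}

\subsection{The Heisenberg group and the CR sphere}
We write $\hh=\cc\times\rr$, with coordinates $z=x+iy$ and $t$, and with product
\[
(z,t)\cdot(z',t')=\big(z+z',\,t+t'-\im(\bar zz')\big).
\]
The contact form $\Theta=dt+\im(\bar z\,dz)$ and the vector fields
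\[
X=\partial_x+y\partial_t,\qquad Y=\partial_y-x\partial_t,\qquad T=\partial_t
\]
are left-invariant. The \emph{horizontal distribution} $\ker\Theta$ is spanned by $X$ and $Y$, and it carries the complex structure $J$ defined by $JX=Y$. We identify a horizontal vector with its projection to $\cc=\rr^2$, so that $J$ is multiplication by $i$. Completeness refers to the metric which makes $X,Y,T$ orthonormal. The dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$ and the rotations $R_\psi(z,t)=(e^{i\psi}z,t)$ are commuting group automorphisms.

Setting $w=|z|^2-2it$ identifies $\hh$, as a CR manifold, with $\{\re w=|z|^2\}\subseteq\cc^2$. Its closure in $\cc\mathbb P^2$ is the CR sphere $\sph$. The group of CR automorphisms acts transitively on $\sph$. It contains left translations, dilations, rotations and the maps
\begin{equation}\label{autos}
\iota(z,w)=\Big(\frac zw,\frac1w\Big),\qquad
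G_{a,b}(z,w)=\frac{(z+aw,\,w)}{1+2\bar az+bw},\qquad a,b\in\cc,\quad\re b=|a|^2.
\end{equation}

\subsection{Surfaces}
Let $S$ be a surface immersed in $\hh$. Locally on $S\setminus S_0$, let $\nu=e^{i\vartheta}$ be a \emph{horizontal unit normal}, so that $Z=J\nu$ is tangent to $S$. The maximal integral curves of $Z$ in $S\setminus S_0$ are called \emph{leaves}. The function $\alpha$ is defined by requiring that $V=T-\alpha\nu$ be tangent to $S$, and $(e^1,\Theta)$ is the coframe dual to $(Z,V)$. The horizontal mean curvature $H=Z\vartheta$ is the curvature of the projections of the leaves to $\cc$. In the notation of \cite{CYZ}, $Z=e_1$ and $\nu=-e_2$.

Since $Zz=ie^{i\vartheta}$, $Vz=-\alpha e^{i\vartheta}$ and $d\Theta=2\,dx\wedge dy$, we have
\begin{equation}\label{dtheta}
d\Theta(Z,\cdot)=2\alpha\,\Theta\qquad\text{on }TS.
\end{equation}
We also need the integrability conditions (cf.\ \cite{CHMY2} and \cite[Sections 2 and 3]{CYZ})
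\begin{equation}\label{codazzi}
V\vartheta=Z\alpha+2\alpha^2,\qquad VH=ZZ\alpha+6\alpha Z\alpha+4\alpha^3+\alpha H^2.
\end{equation}
We set
\begin{equation}\label{defE}
K=Z\alpha+\frac12\alpha^2+\frac16H^2,\qquad \E=(Z+3\alpha)(Z+2\alpha)K+4K^2.
\end{equation}
Replacing $\nu$ with $-\nu$ changes the sign of $Z$, $\alpha$ and $H$. The reflection $(z,t)\mapsto(\bar z,-t)$ changes the sign of $Z$ and $\alpha$, and preserves $H$. In both cases $K$ and $\E$ are unchanged.

Assume now that $S$ is a graph $t=u(z)$, and set
\[
F=Du+iz,\qquad W=|F|.
\]
Then $\Theta|_S=\langle F,dz\rangle$, so that $S_0=\{F=0\}$. Away from $S_0$ we choose $\nu=F/W$, and we write
\[
m=D^2u(Z,Z),\qquad n=D^2u(Z,\nu).
\]
From $\Theta(V)=1$ and $ZF=(n-1)\nu+mZ$ we obtain
\begin{equation}\label{graph}
\alpha=-\frac1W,\qquad H=\frac mW,\qquad ZW=n-1,\qquad \kappa:=W^2K=n-\frac12+\frac{m^2}6.
\end{equation}

\begin{example}[Shifted Heisenberg sphere]\label{ex_sphere}
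Let $P$ be the graph of $u_0=\frac{\sqrt3}2|z|^2$. Here $m=\sqrt3$ and $n=0$, so $K=0$ and $\E=0$. Away from the origin, $P$ is the set $\{\arg w=-\pi/3\}$. Put $\Sigma=P\cup\{\infty\}$. Then $\iota(\Sigma)$ is the closure of the graph of $-u_0$, that is, the reflection of $\Sigma$. In particular, $\Sigma$ is a smooth embedded sphere, with characteristic points $0$ and $\infty$. Moreover, $G_{0,i}(\Sigma)=\{|w+e^{i\pi/6}|=1\}$, which is a vertical translate of \eqref{shifted}.
\end{example}

\subsection{The CR Willmore energy}\label{subsec_quoted}
We use the following known facts.
\begin{itemize}
\item[(a)] In any pseudohermitian three-manifold, $dA_2$ is the product of $\Theta\wedge e^1$ and a universal polynomial. The variables of this polynomial are $\alpha$, $Z\alpha$, $V\alpha$, $H$, the Webster curvature, the torsion, and the first covariant derivatives of the last two. The form $dA_2$ does not depend on the choice of contact form (\cite{Ch} and \cite[Theorem 2]{CYZ}). Criticality is therefore a local, CR invariant condition. In particular, it makes sense for immersed and non-orientable surfaces.
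\item[(b)] A surface in $\hh$ is critical if and only if $\E_2=0$ on $S\setminus S_0$, where (\cite[Section 3.2]{CYZ})
\begin{equation}\label{cyz_el}
\begin{split}
\tfrac94\E_2={}&H\,ZZH+3ZVH+(ZH)^2+\tfrac13H^4+3(Z\alpha)^2+12\alpha^2Z\alpha+12\alpha^4\\
&-\alpha H\,ZH+2H^2Z\alpha+5\alpha^2H^2.
\end{split}
\end{equation}
\item[(c)] In $\hh$ or $\sph$, consider the formal expansion of a solution of \eqref{yamabe} at a non-characteristic boundary point. Its first logarithmic term occurs at order five, and its coefficient is one fifth of the Euler--Lagrange expression $\E_2$ of $\partial\Omega$ (\cite[Sections 5 and 6]{CYZ}). Hence $\partial\Omega$ is critical if some solution is smooth up to its non-characteristic part.
\end{itemize}

\section{The Euler--Lagrange equation}\label{sec_el}

\subsection{Reduction to the leaves}
Only one term of \eqref{cyz_el} involves a derivative transversal to the leaves, and it can be eliminated. In this section, primes denote derivatives with respect to the arclength $s$ of a leaf.

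\begin{proposition}\label{prop_factor}
We have $\E=\frac34\E_2$. In particular, $S$ is critical if and only if $\E=0$ on $S\setminus S_0$.
\end{proposition}

\begin{proof}
By \eqref{codazzi}, the right-hand side of \eqref{cyz_el} equals
\begin{equation}\label{expanded}
3\alpha'''+18\alpha\alpha''+21\alpha'^2+48\alpha^2\alpha'+12\alpha^4+HH''+H'^2+5\alpha HH'+5(\alpha'+\alpha^2)H^2+\tfrac13H^4.
\end{equation}
On the other hand,
\begin{align*}
3(Z+3\alpha)(Z+2\alpha)K&=3K''+15\alpha K'+(6\alpha'+18\alpha^2)K\\
&=3\alpha'''+18\alpha\alpha''+9\alpha'^2+36\alpha^2\alpha'+9\alpha^4\\
&\quad+HH''+H'^2+5\alpha HH'+(\alpha'+3\alpha^2)H^2,\\
12K^2&=12\alpha'^2+12\alpha^2\alpha'+3\alpha^4+(4\alpha'+2\alpha^2)H^2+\tfrac13H^4.
\end{align*}
The sum of these two expressions is $3\E$, and it coincides with \eqref{expanded}.
\end{proof}

Along a leaf, choose a positive function $f$ and a parameter $\xi$, and define $k$, by
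\begin{equation}\label{leafdata}
f'=2\alpha f,\qquad d\xi=f^{-1/2}ds,\qquad k=fK.
\end{equation}
Then $k_\xi=f^{3/2}(Z+2\alpha)K$. Differentiating once more,
\begin{equation}\label{leafode}
k_{\xi\xi}+4k^2=f^2\E.
\end{equation}

\subsection{Quartic polynomials}
To recover $f$ from the equation $\E=0$, we consider the linear equation
\begin{equation}\label{hill}
\phi''+\frac{H^2}{12}\phi=0.
\end{equation}
For a polynomial $g(p)=\sum_{j=0}^4a_jp^j$, we denote by
\[
I(g)=12a_0a_4-3a_1a_3+a_2^2
\]
the classical quadratic invariant of binary quartics.

\begin{proposition}\label{prop_quartic}
Let $\phi$ be a positive solution of \eqref{hill} on an arc of a leaf. Define a parameter $p$ by $dp=\phi^{-2}ds$. Set $g=\phi^{-4}f$ and $g_j=d^jg/dp^j$. Then
\begin{equation}\label{quartic}
4f^2\E=2gg_4-2g_1g_3+g_2^2.
\end{equation}
Moreover, $\E=0$ on the arc if and only if $g$ is a polynomial in $p$ of degree at most four with $I(g)=0$.
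\end{proposition}

\begin{proof}
Set $\rho=f^{1/4}$ and $\varrho=g^{1/4}$, so that $\rho=\phi\varrho$. Since $\alpha=2\rho'/\rho$, we have $\alpha'+\frac12\alpha^2=2\rho''/\rho$. Also $\rho''=\phi''\varrho+\phi^{-3}\varrho_{pp}$. Therefore
\[
k=2\rho^3\Big(\rho''+\frac{H^2}{12}\rho\Big)\overset{\eqref{hill}}{=}2\varrho^3\varrho_{pp}=\frac{g_2}2-\frac{3g_1^2}{8g}.
\]
Since $\partial_\xi=g^{1/2}\partial_p$, we get
\begin{align*}
k_{\xi\xi}=gk_{pp}+\frac12g_1k_p&=\frac12gg_4-\frac12g_1g_3-\frac34g_2^2+\frac{3g_1^2g_2}{2g}-\frac{9g_1^4}{16g^2},\\
4k^2&=g_2^2-\frac{3g_1^2g_2}{2g}+\frac{9g_1^4}{16g^2}.
\end{align*}
Thus \eqref{quartic} follows from \eqref{leafode}. The derivative with respect to $p$ of the right-hand side of \eqref{quartic} is $2gg_5$. As $g>0$, this right-hand side is constant if and only if $g$ is a polynomial of degree at most four. In that case, evaluating the polynomial expression at $p=0$ shows that the constant is $4I(g)$.
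\end{proof}

\subsection{Non-characteristic critical points}
The condition $I(g)=0$ leaves almost no room for positive polynomials.

\begin{lemma}\label{lem_positive}
Let $g$ be a polynomial of degree at most four with $I(g)=0$. If $g>0$ on $\rr$, then $g$ is constant.
\end{lemma}

\begin{proof}
The degree of $g$ is even. If it is two, then $I(g)=a_2^2>0$. If it is four, then $g_4>0$, and at a minimum point of $g$ we find $4I(g)=2gg_4+g_2^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bernstein}]
Fix a leaf. Since $S$ is complete and $S_0=\emptyset$, the leaf is defined for every $s\in\rr$. Let $\phi_1,\phi_2$ be solutions of \eqref{hill} with $\phi_1\phi_2'-\phi_2\phi_1'=1$. Then $[\phi_1:\phi_2]:\rr\to\rr\mathbb P^1$ is a local diffeomorphism.

Near any point we can apply Proposition~\ref{prop_quartic}, either with $\phi=|\phi_1|$ and $p=\phi_2/\phi_1$, or with $\phi=|\phi_2|$ and $p=-\phi_1/\phi_2$. Hence, locally,
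\[
f=Q(\phi_1,\phi_2)
\]
for a homogeneous quartic polynomial $Q$. This identity on an interval determines $Q$, so the same $Q$ works on all of $\rr$. Moreover, $I(Q(1,\cdot))=0$.

Suppose that $H$ does not vanish identically on the leaf. A solution of \eqref{hill} without zeros would be, up to sign, positive and concave on $\rr$. It would then be constant, which forces $H\equiv0$. So every linear combination of $\phi_1$ and $\phi_2$ has a zero, and $[\phi_1:\phi_2]$ is onto. Since $f>0$, the form $Q$ is positive definite. Then $Q(1,\cdot)$ is a positive polynomial of degree four, contradicting Lemma~\ref{lem_positive}.

Therefore $H\equiv0$, and we may take $\phi=1$ and $p=s$ on the whole leaf. By Lemma~\ref{lem_positive}, $f$ is constant, so $\alpha\equiv0$. The leaf was arbitrary, whence $H=\alpha=0$ on $S$. By \eqref{codazzi}, $\vartheta$ is locally constant, and so is $\langle z,\nu\rangle$. Thus $S$ is immersed in a vertical plane. By completeness the immersion is a covering map, hence a diffeomorphism onto the plane.
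\end{proof}

\section{CR Willmore energy: the characteristic set}\label{sec_char}

In this section we extract information from the equation near $S_0$ by a blow-up, in the spirit of the first step of \cite[Section 5.2]{FPV}. The limits are graphs of quadratic polynomials, so we begin with these.

\begin{lemma}\label{lem_quadric}
For every symmetric $2\times2$ matrix $A$ there is a trigonometric polynomial $\mathcal P_A$ such that
\[
W^4\E=\mathcal P_A(\vartheta)
\]
at the non-characteristic points of every graph in $\hh$ with $D^2u\equiv A$. If $\mathcal P_A$ vanishes on an open interval, then $A=\pm\sqrt3\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
Up to a rotation, $A=\operatorname{diag}(c-d,c+d)$. Then $m=c+d\cos2\vartheta$ and $n=d\sin2\vartheta$. By \eqref{graph}, for every function $h=h(\vartheta)$ and every integer $j$,
\[
(Z+j\alpha)\big(W^{-j}h\big)=W^{-j-1}(m\partial_\vartheta-jn)h.
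\]
Since $K=W^{-2}\kappa$, the first claim holds with
\[
\mathcal P_A=(m\partial_\vartheta-3n)(m\partial_\vartheta-2n)\kappa+4\kappa^2.
\]
The term of highest frequency in $\kappa$ is $\frac{d^2}{24}e^{4i\vartheta}$. That of $(m\partial_\vartheta-jn)e^{il\vartheta}$ is $\frac{id}2(l+j)e^{i(l+2)\vartheta}$. Hence the coefficient of $e^{8i\vartheta}$ in $\mathcal P_A$ is
\[
\frac{9id}2\cdot3id\cdot\frac{d^2}{24}+4\Big(\frac{d^2}{24}\Big)^2=-\frac59d^4.
\]
If $\mathcal P_A$ vanishes on an interval, it vanishes identically, so $d=0$. Then $\mathcal P_A=\frac19(c^2-3)^2$, whence $c^2=3$.
\end{proof}

Let now $S$ be a surface in an arbitrary strictly pseudoconvex CR three-manifold, and let $q\in S_0$. By Darboux's theorem, we can identify a neighborhood of $q$ with a neighborhood of $0$ in $\hh$, so that a contact form with positive Levi form becomes $\Theta$. In the frame $X,Y$, the complex structure is given by a smooth matrix-valued function $\mathsf J$. The maps $(z,t)\mapsto(Mz,t)$ with $M\in SL(2,\rr)$ preserve $\Theta$, and we use one of them to make $\mathsf J(0)$ standard. Near $q$, the surface is the graph of a function $u$ with $u(0)=0$ and $Du(0)=0$. As before, $S_0=\{F=0\}$, where $F=Du+iz$.

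\begin{proposition}\label{prop_char}
Assume that $S$ is critical. In the above coordinates, one of the following holds:
\begin{itemize}
\item[(i)] $D^2u(0)=\pm\sqrt3\,\mathrm{Id}$, and $0$ is an isolated zero of $F$ of index $1$;
\item[(ii)] near $q$, the set $S_0$ is a smooth curve, and the line field $TS\cap\ker\Theta$ extends smoothly across it.
\end{itemize}
\end{proposition}

\begin{proof}
Set $A=D^2u(0)$.

\smallskip
\noindent\textbf{Step 1.} Let $z_j\to0$ be such that $W_j=|F(z_j)|>0$ and $F(z_j)/W_j\to e^{i\vartheta}$. We claim that $\mathcal P_A(\vartheta)=0$.

Set $q_j=(z_j,u(z_j))$. We apply the left translation by $q_j^{-1}$, followed by $\delta_{1/W_j}$. This map multiplies $\Theta$ by a constant, and multiplies $X$ and $Y$ by a common constant. It transforms $S$ into the graph of
\[
u_j(z)=W_j^{-2}\Big(u(z_j+W_jz)-u(z_j)+W_j\langle iz_j,z\rangle\Big),
\]
and $\mathsf J$ into $\mathsf J_j=\mathsf J(q_j\cdot\delta_{W_j}(\cdot))$. Since $W_j\to0$, we have, locally in $C^\infty$,
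\[
u_j\to u_\infty(z)=\langle e^{i\vartheta},z\rangle+\tfrac12\langle Az,z\rangle,\qquad\mathsf J_j\to\mathsf J(0).
\]
The origin is a non-characteristic point of the graph of $u_\infty$, with $F=e^{i\vartheta}$. By Section~\ref{subsec_quoted}(a), the graph of $u_j$ is critical with respect to $\mathsf J_j$. Also by (a), where $F\neq0$ the Lagrangian of $E_2$ is a smooth function of $z$ and of finitely many derivatives of $u$ and $\mathsf J$. The same is then true of its Euler--Lagrange expression, which therefore passes to the limit. So the graph of $u_\infty$ is critical in $\hh$ near the origin, and the claim follows from Proposition~\ref{prop_factor} and Lemma~\ref{lem_quadric}.

\smallskip
\noindent\textbf{Step 2.} Assume that $DF(0)$ is invertible. Then every direction $e^{i\vartheta}$ arises as in Step 1. By Lemma~\ref{lem_quadric}, $A=\pm\sqrt3\,\mathrm{Id}$. Hence $\det DF(0)=\det A+1=4$, and (i) holds.

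\smallskip
\noindent\textbf{Step 3.} Assume that $DF(0)$ is not invertible. Its skew-symmetric part is non-zero, so its image is spanned by a unit vector $a$. Write $F=(F_1+iF_2)a$, with $F_1,F_2$ real. Then $dF_1(0)\neq0$ and $dF_2(0)=0$. Choose local coordinates $(F_1,\eta)$ centered at $0$.

We claim that $F_2$ vanishes on the curve $\{F_1=0\}$ near $0$. Otherwise, there are $\eta_j\to0$ such that the numbers $\eps_j=F_2(0,\eta_j)$ are non-zero and have the same sign. Fix $\lambda\in\rr$. Since $dF_2(0)=0$, we have $F_2(\lambda\eps_j,\eta_j)=\eps_j+o(\eps_j)$, and so
\[
\eps_j^{-1}F(\lambda\eps_j,\eta_j)\to(\lambda+i)a.
\]
As $\lambda$ varies, these directions fill an open half-circle. By Step 1 and Lemma~\ref{lem_quadric}, $A=\pm\sqrt3\,\mathrm{Id}$. Then $DF(0)$ is invertible, a contradiction.

It follows that $F_2=F_1h$ for a smooth real function $h$, so that $F=F_1(1+ih)a$. Thus $S_0=\{F_1=0\}$ near $q$. The orthogonal complement of $(1+ih)a$ extends the line field $\ker\langle F,dz\rangle$, and (ii) holds.
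\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
By Proposition~\ref{prop_char} and compactness, $S_0$ is a disjoint union of finitely many points and smooth closed curves. The line field $TS\cap\ker\Theta$ extends across the curves. Near each isolated point it is spanned by the vector field $iF$, which has index $1$. By the Poincar\'e--Hopf theorem for line fields \cite{Hopf}, applied to the orientation cover if necessary, the number of isolated points is $\chi(S)$.
\end{proof}

\section{CR Willmore energy: critical spheres}\label{sec_spheres}

We return to the standard CR structure, and show that one isolated characteristic point determines a closed critical surface. Throughout this section, $z=re^{i\theta}$ and $u_0=\frac{\sqrt3}2r^2$. We first lower the order of the equation from four to two.

\begin{lemma}\label{lem_K}
Let $u=u_0+O(r^3)$ be smooth near $0$, and assume that its graph is critical. Then $K=0$ in a punctured neighborhood of $0$.
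\end{lemma}

\begin{proof}
We parametrize the leaves by $dz/d\sigma=iF$, so that $ds=W\,d\sigma$. Since $iF=(i\sqrt3-1)z+O(r^2)$, we have $dr/d\sigma\leq-r/2$ for small $r$. Hence a leaf starting near $0$ is defined for all $\sigma\geq0$, and $r=O(e^{-\sigma/2})$ along it. Since $D^2u=\sqrt3\,\mathrm{Id}+O(r)$, both $n$ and $\kappa$ are $O(r)$. By \eqref{graph} and \eqref{leafdata},
\[
\frac d{d\sigma}\log\frac f{W^2}=-2-2(n-1)=-2n.
\]
Therefore $f/W^2$ has a finite positive limit as $\sigma\to+\infty$, and so does $d\xi/d\sigma=Wf^{-1/2}$. It follows that $\xi\to+\infty$, and that $k=\kappa f/W^2$ decays exponentially in $\xi$.

By \eqref{leafode}, $k_{\xi\xi}=-4k^2$. Thus $k$ is concave, and since $k\to0$ we also have $k_\xi\to0$. The first integral $k_\xi^2+\frac83k^3$ then vanishes. Hence either $k\equiv0$, or $k=-\frac32(\xi-\xi_0)^{-2}$ for some $\xi_0\in\rr$. Exponential decay rules out the second case.
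\end{proof}

\begin{proposition}\label{prop_sphere}
Let $S$ be a closed, connected, critical surface immersed in $\sph$, with an isolated characteristic point $q$. Then $S$ is embedded, and is the image of $\Sigma$ under a CR automorphism.
\end{proposition}

\begin{proof}
We move $q$ to the origin, and write $S$ near $q$ as the graph of a function $u$. By Proposition~\ref{prop_char}, $D^2u(0)=\pm\sqrt3\,\mathrm{Id}$. The reflection $(z,t)\mapsto(\bar z,-t)$ preserves criticality, normalizes the group of CR automorphisms, and maps $\Sigma$ to $\iota(\Sigma)$. We may therefore assume that the sign is positive. Set $v=u-u_0=O(r^3)$. The proof has four steps.

\smallskip
\noindent\textbf{Step 1.} We derive a linear equation for $v$. We have $m=\sqrt3+D^2v(Z,Z)$ and $n=D^2v(Z,\nu)$. By \eqref{graph}, the equation $K=0$ is then equivalent to
\begin{equation}\label{linear}
D^2v(Z,N)=0,\qquad N=\nu+\Big(\frac1{\sqrt3}+\frac16D^2v(Z,Z)\Big)Z.
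\end{equation}
Let $(Z_1,Z_2)$ and $(N_1,N_2)$ be the components of $Z$ and $N$ in the frame $(e^{i\theta},ie^{i\theta})$. The function $F/z=\sqrt3+i+Dv/z$ is smooth in $(r,\theta)$ up to $r=0$, and does not vanish there. So these components are smooth up to $r=0$. At $r=0$, and also at any point where $Dv$ and $D^2v$ vanish, they are
\begin{equation}\label{components}
(Z_1,Z_2)=\tfrac12(-1,\sqrt3),\qquad(N_1,N_2)=\tfrac1{\sqrt3}(1,\sqrt3).
\end{equation}
Set $\tau=\log r$. In the same frame, $r^2D^2v$ has diagonal entries $v_{\tau\tau}-v_\tau$ and $v_{\theta\theta}+v_\tau$, and off-diagonal entry $v_{\tau\theta}-v_\theta$. Hence, where $Z_1N_1\neq0$, equation \eqref{linear} becomes
\begin{equation}\label{wave}
v_{\tau\tau}+2Bv_{\tau\theta}-Cv_{\theta\theta}=(1+C)v_\tau+2Bv_\theta,\qquad
2B=\frac{Z_2}{Z_1}+\frac{N_2}{N_1},\quad C=-\frac{Z_2N_2}{Z_1N_1}.
\end{equation}
Where \eqref{components} holds, $B=0$ and $C=3$. By Lemma~\ref{lem_K}, equation \eqref{wave} is satisfied for small $r>0$, with $B=O(r)$ and $C=3+O(r)$.

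\smallskip
\noindent\textbf{Step 2.} We show that, after a CR automorphism, $v$ vanishes to infinite order at $0$. Suppose that $r^lh(\theta)$, with $l\geq3$, is the first non-zero term of the Taylor series of $v$. The terms of order $r^l$ in \eqref{wave} give
\[
3h_{\theta\theta}=l(l-4)h.
\]
Since $h$ is periodic, there are only two possibilities. Either $l=3$ and the term is $r^2$ times a linear function, or $l=4$ and the term is a multiple of $r^4$.

Both terms can be removed by the maps $G_{a,b}$ of \eqref{autos}. On $S$ we have
\begin{equation}\label{argw}
\arg w=-\arctan\Big(\sqrt3+\frac{2v}{r^2}\Big)=-\frac\pi3-\frac v{2r^2}+O\Big(\frac{v^2}{r^4}\Big).
\end{equation}
Set $(\tilde z,\tilde w)=G_{a,b}(z,w)$. On $S$,
\[
\tilde z=z+O(r^2),\qquad\arg\tilde w=\arg w-\arg(1+2\bar az+bw).
\]
So $G_{a,b}(S)$ is, near $0$, the graph of a smooth function $u_0+\tilde v$. It is critical, and \eqref{argw} gives
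\[
\tilde v=v+4r^2\im(\bar az)+O(r^4).
\]
By a suitable choice of $a$, with $b=|a|^2$, we may thus assume that $v=O(r^4)$. Next, we take $a=0$ and $b=i\beta$ with $\beta\in\rr$. Then \eqref{argw} gives $\tilde v=v+2\beta r^4+O(r^5)$. By a suitable choice of $\beta$, we may assume that $v=O(r^5)$. Since $l\geq5$ is impossible, the Taylor series of $v$ now vanishes.

\smallskip
\noindent\textbf{Step 3.} Let $R\geq0$, and let $v$ be smooth near $\{r\leq R\}$. Assume that the graph of $u_0+v$ is critical, and that $v$ vanishes to infinite order at every point of $\{r\leq R\}$. We claim that $v=0$ on a larger disc.

First, $K=0$ on $\{R<r<R+\delta\}$ for some $\delta>0$. If $R=0$, this is Lemma~\ref{lem_K}. If $R>0$, then $Zr=-\frac12$ on $\{r=R\}$ by \eqref{components}. So every leaf passing close to this circle enters $\{0<r<R\}$, where $K=0$. By uniqueness for the equation $k_{\xi\xi}=-4k^2$, the function $K$ vanishes on the whole leaf.

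After reducing $\delta$, equation \eqref{wave} holds on $\{R<r<R+\delta\}$ with $C\geq1$. Moreover, $B$, $C$ and their first derivatives with respect to $\tau$ and $\theta$ are bounded there. Set
\[
\mathcal N(\tau)=\int_0^{2\pi}\big(v_\tau^2+Cv_\theta^2+v^2\big)\,d\theta.
\]
Using \eqref{wave} and integrating by parts, we find a constant $\Lambda$ such that
\[
\frac{d\mathcal N}{d\tau}=\int_0^{2\pi}\Big(2(1+C+B_\theta)v_\tau^2+(4B-2C_\theta)v_\tau v_\theta+C_\tau v_\theta^2+2vv_\tau\Big)d\theta\leq\Lambda\mathcal N.
\]
Hence $r^{-\Lambda}\mathcal N$ is non-increasing. It is non-negative, and it tends to $0$ as $r\to R^+$ because $v$ vanishes to infinite order. Therefore $\mathcal N\equiv0$, which proves the claim.

\smallskip
\noindent\textbf{Step 4.} Denote the immersion by $\mathsf i:S\to\sph$, and set $P_R=P\cap\{r<R\}$. By Steps 2 and 3, for small $R>0$ there is a smooth map $\mathsf j:P_R\to S$ with $\mathsf j(0)=q$ and $\mathsf i\circ\mathsf j=\mathrm{id}$. Such a lift is unique, since $\mathsf i$ is locally injective and $P_R$ is connected. Let $R\in(0,+\infty]$ be the largest radius for which it exists. The lift preserves lengths for the metrics induced by the round metric of $\sph$. As $S$ is compact, it extends continuously to the closure $\overline{P_R}\subseteq\sph$, and still $\mathsf i\circ\mathsf j=\mathrm{id}$.

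Suppose that $R<+\infty$. Along the compact set $\mathsf j(\overline{P_R})$, the tangent planes of $S$ are those of $P$. So $z\circ\mathsf i$ is a local diffeomorphism at each point of this set, and it is injective on it. It is therefore a diffeomorphism on a neighborhood of this set. Hence $S$ contains a smooth graph over a larger disc which extends $P_R$. By Step 3, this contradicts the maximality of $R$.

Thus $R=+\infty$, and $\mathsf j:\Sigma\to S$ is continuous and injective. Its image is compact, and it is open by invariance of domain. So $\mathsf j$ is onto, and $\mathsf i$ is an embedding with image $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
After a CR automorphism, $S$ misses $\infty$. It is then a compact surface in $\hh$, and $S_0\neq\emptyset$ by Theorem~\ref{thm_bernstein}. If $S_0$ has an isolated point, (i) holds by Proposition~\ref{prop_sphere} and Example~\ref{ex_sphere}. Otherwise, (ii) holds by Theorem~\ref{thm_general}. The two cases have different Euler characteristics.
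\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_yamabe}]
If such a solution existed, every component of $\partial\Omega$ would be critical by Section~\ref{subsec_quoted}(c). This contradicts Theorem~\ref{thm_main}.
\end{proof}

\section{CR Willmore energy: critical tori}\label{sec_tori}

We now use Proposition~\ref{prop_quartic} in the opposite direction, to construct critical surfaces.

\subsection{Moving lemniscates}
Let $\mathbb D=\{(a,b)\in\rr^2:a^2+b^2\leq1\}$. In the coordinates $(x,y,t)$, define $\Delta:\mathbb D\to\hh$ by
\[
\Delta(a,b)=\frac{(ab,\,b,\,a)}{2-b^2}.
\]
We parametrize $\partial\mathbb D$ by $a=\frac{1-p^2}{1+p^2}$ and $b=\frac{2p}{1+p^2}$, with $p\in\rr\cup\{\infty\}$. Then $\Delta|_{\partial\mathbb D}$ is the curve
\[
z=\zeta(p)=\frac{p-p^3+i(p+p^3)}{1+p^4}=\frac{(1+i)p}{1-ip^2},\qquad t=\frac{1-p^4}{2(1+p^4)}.
\]
Its projection $\zeta$ is a lemniscate of Bernoulli. The curve is horizontal, because
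\[
\im(\bar\zeta\zeta_p)=\frac{4p^3}{(1+p^4)^2}=-t_p.
\]

Let $\Gamma(\sigma)=(c(\sigma),h(\sigma))$ be a smooth curve in $\hh$ whose projection $c$ has unit speed. Denoting derivatives in $\sigma$ by dots, we write
\[
\dot c=e^{i\psi},\qquad\lambda=\Theta(\dot\Gamma)=\dot h+\im(\bar c\,\dot c).
\]
Thus $\dot\psi$ is the curvature of $c$. For $\eps>0$, set
\begin{equation}\label{tube}
\Psi(\sigma,a,b)=\Gamma(\sigma)\cdot R_{\psi(\sigma)}\,\delta_\eps\,\Delta(a,b).
\end{equation}
Let $\Phi(\sigma,p)$ be the restriction of $\Psi$ to $(a,b)\in\partial\mathbb D$.

\begin{proposition}\label{prop_tube}
Assume that $\Phi$ is an immersion and that
\begin{equation}\label{null}
\lambda^2=\eps^2-\frac13\eps^4\dot\psi^2.
\end{equation}
Then $\Phi$ parametrizes a critical surface.
\end{proposition}

\begin{proof}
The curves $\Phi(\sigma,\cdot)$ are horizontal. So the characteristic set is $\{\Theta(\Phi_\sigma)=0\}$, and the leaves are arcs of these curves. Since $\Theta(\Phi_p)=0$, we have $\partial_p\Theta(\Phi_\sigma)=d\Theta(\Phi_p,\Phi_\sigma)$. By \eqref{dtheta}, we may therefore take $f=|\Theta(\Phi_\sigma)|$ in \eqref{leafdata}.

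We orient the leaves by increasing $p$. From $\zeta_p=(1+i)(1+ip^2)(1-ip^2)^{-2}$ we get
\[
\frac{ds}{dp}=\frac{\sqrt2\,\eps}{\sqrt{1+p^4}},\qquad
H=\frac d{ds}\big(3\arctan p^2\big)=\frac{3\sqrt2\,p}{\eps\sqrt{1+p^4}}.
\]
Set $\phi=(ds/dp)^{1/2}$, which is a constant multiple of $(1+p^4)^{-1/4}$. Differentiating twice with respect to $s$,
\[
\frac{\phi''}{\phi}=-\frac{3p^2}{2\eps^2(1+p^4)}=-\frac{H^2}{12}.
\]
Hence $\phi$ solves \eqref{hill}, and $p$ is the corresponding parameter in Proposition~\ref{prop_quartic}.

By the group law,
\[
\Theta(\Phi_\sigma)=\lambda-2\eps\im\zeta+\eps^2\dot\psi\,|\zeta|^2,\qquad|\zeta|^2=\frac{2p^2}{1+p^4}.
\]
On each leaf, $g=\phi^{-4}f$ is thus a constant multiple of
\[
(1+p^4)\,\Theta(\Phi_\sigma)=\lambda-2\eps p+2\eps^2\dot\psi\,p^2-2\eps p^3+\lambda p^4.
\]
The invariant $I$ of this polynomial is $12\lambda^2-12\eps^2+4\eps^4\dot\psi^2$, which vanishes by \eqref{null}. By Proposition~\ref{prop_quartic}, $\E=0$ at the non-characteristic points with $p\neq\infty$. By continuity, $\E=0$ at all non-characteristic points.
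\end{proof}

\subsection{Embedded tori}
It remains to close up the surface \eqref{tube} and to check that it is embedded.

\begin{proof}[Proof of Theorem~\ref{thm_tori}]
After a CR automorphism, we may assume that $\Gamma_0=(c_0,h_0)$ lies in $\hh$. Since $\Gamma_0$ is horizontal, $c_0$ is an immersed closed plane curve with $\oint\im(\bar c_0\,dc_0)=0$. We parametrize $c_0$ by arclength.

\smallskip
\noindent\textbf{Step 1.} We find closed solutions of \eqref{null} near $\Gamma_0$. For small $\mu$, consider the parallel curve $c_\mu=c_0-i\mu\dot c_0$, and denote its curvature by $\varkappa_\mu$. Set
\[
\mathcal A(\mu,\eps)=\oint\im(\bar c_\mu\,dc_\mu)-\eps\oint\sqrt{1-\tfrac13\eps^2\varkappa_\mu^2}\;|dc_\mu|.
\]
Then $\mathcal A(0,0)=0$, and $\partial_\mu\mathcal A(0,0)$ is twice the length of $c_0$. By the implicit function theorem, there is a smooth function $\mu(\eps)$ with $\mu(0)=0$ and $\mathcal A(\mu(\eps),\eps)=0$. Let $c$ be the arclength parametrization of $c_{\mu(\eps)}$ with the same initial point. Define $h$ by
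\[
\dot h=\eps\sqrt{1-\tfrac13\eps^2\dot\psi^2}-\im(\bar c\,\dot c),\qquad h(0)=h_0(0).
\]
By the choice of $\mu(\eps)$, the function $h$ is periodic. So $\Gamma_\eps=(c,h)$ is a closed curve satisfying \eqref{null}. As $\eps\to0$, the curves $\Gamma_\eps$ converge smoothly to $\Gamma_0$, up to a linear change of parameter. In particular, $\dot\psi$ is uniformly bounded and $\lambda/\eps\to1$ uniformly.

\smallskip
\noindent\textbf{Step 2.} We show that the model map
\[
\Psi_*(\tau,a,b)=(\tau,0,\tau)\cdot\Delta(a,b),\qquad\tau\in\rr,\ (a,b)\in\mathbb D,
\]
is an injective immersion. Set $\tilde t=t-x+xy$. In the global coordinates $(x,y,\tilde t\,)$, left translation by the point $(x,y,t)=(\tau,0,\tau)$ adds $\tau$ to $x$ and leaves $y$ and $\tilde t$ unchanged. On $\Delta$,
\[
y=\frac b{2-b^2},\qquad\tilde t=\frac a{2-b^2}\Big(1-b+\frac{b^2}{2-b^2}\Big).
\]
For $|b|\leq1$, the function $y$ has positive derivative in $b$, and the coefficient of $a$ in $\tilde t$ is positive. So $(a,b)\mapsto(y,\tilde t\,)$ is an injective immersion of $\mathbb D$, and the claim follows.

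\smallskip
\noindent\textbf{Step 3.} Let $\Psi$ be the map \eqref{tube} associated with $\Gamma_\eps$. We show that it is an embedding of $\mathbb S^1\times\mathbb D$ for small $\eps$.

Fix $\sigma_0$. Let $G$ be the left translation by $\Gamma_\eps(\sigma_0)^{-1}$, followed by $R_{-\psi(\sigma_0)}$ and $\delta_{1/\eps}$. Then
\[
G\,\Psi(\sigma_0+\eps\tau,a,b)=\tilde\Gamma(\tau)\cdot R_{\tilde\psi(\tau)}\Delta(a,b),
\]
where $\tilde\Gamma(\tau)=G\,\Gamma_\eps(\sigma_0+\eps\tau)$ and $\tilde\psi(\tau)=\psi(\sigma_0+\eps\tau)-\psi(\sigma_0)$. The curve $\tilde\Gamma$ starts at the origin, its projection has velocity $e^{i\tilde\psi}$, and $\Theta(\tilde\Gamma_\tau)=\lambda/\eps$. By Step 1, for every $L>0$ the above maps converge to $\Psi_*$ in $C^1([-L,L]\times\mathbb D)$, uniformly in $\sigma_0$. By Step 2, $\Psi$ is then an embedding of each set $[\sigma_0-L\eps,\sigma_0+L\eps]\times\mathbb D$, provided $\eps$ is small.

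Suppose now that the discs $\Psi(\sigma_1,\mathbb D)$ and $\Psi(\sigma_2,\mathbb D)$ meet. By \eqref{tube}, the Euclidean distance between $\Gamma_\eps(\sigma_1)$ and $\Gamma_\eps(\sigma_2)$ is $O(\eps)$. The curves $\Gamma_\eps$ are uniformly bi-Lipschitz, since they converge in $C^1$ to an embedding. Hence the distance between $\sigma_1$ and $\sigma_2$ on the circle is at most $L\eps$, with $L$ independent of $\eps$. By the previous paragraph, $\Psi$ is injective for small $\eps$.

\smallskip
\noindent\textbf{Step 4.} Since $\Delta(0,0)=0$, the image of $\Psi$ is a solid torus with core $\Gamma_\eps$. For small $\eps$, it lies in the given neighborhood, and $\Gamma_\eps$ is isotopic to $\Gamma_0$. Its boundary is critical by Proposition~\ref{prop_tube}. This proves the first statement.

By Alexander's theorems \cite{Al}, every smooth embedded sphere in $\sph$ bounds a ball, and every smooth embedded torus bounds a solid torus. So every embedded sphere is isotopic to $\Sigma$, which is critical. The core of any solid torus is isotopic to a Legendrian knot \cite[Section 3.3]{Ge}, and solid tori with isotopic cores have isotopic boundaries. Hence every embedded torus is isotopic to a critical one. Finally, Theorem~\ref{thm_general} excludes genus at least two.
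\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~W. Alexander, \emph{On the subdivision of 3-space by a polyhedron}, Proc. Nat. Acad. Sci. USA 10 (1924), 6--8.

\bibitem{Br} R.~L. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. 20 (1984), 23--53.

\bibitem{CI} A. Calini and T. Ivey, \emph{Integrable geometric flows for curves in the pseudoconformal 3-sphere}, arXiv:1908.02722.

\bibitem{Ch} J.-H. Cheng, \emph{Some applications of Cartan's theory on three-dimensional Cauchy--Riemann geometry}, Math. Z. 218 (1995), 527--548.

\bibitem{CCYZ} J.-H. Cheng, H.-L. Chiu, P. Yang and Y. Zhang, \emph{On minimizing surfaces of the CR invariant energy $E_1$}, arXiv:2509.25780.

\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129--177.

\bibitem{CHMY2} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{A Codazzi-like equation and the singular set for $C^1$ smooth surfaces in the Heisenberg group}, J. Reine Angew. Math. 671 (2012), 131--198.

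\bibitem{CYZ} J.-H. Cheng, P. Yang and Y. Zhang, \emph{Invariant surface area functionals and singular Yamabe problem in 3-dimensional CR geometry}, Adv. Math. 335 (2018), 405--465; arXiv:1711.04120.

\bibitem{FPV} M. Fogagnolo, A. Pinamonti and S. Verzellesi, \emph{Unexpected phenomena for mean curvature functionals in the Heisenberg group}, arXiv:2605.29912.

\bibitem{Ge} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem{GW} A.~R. Gover and A. Waldron, \emph{Renormalized volume}, Comm. Math. Phys. 354 (2017), 1205--1244.

\bibitem{Gr} C.~R. Graham, \emph{Volume renormalization for singular Yamabe metrics}, Proc. Amer. Math. Soc. 145 (2017), 1781--1792.

\bibitem{Ho} P.~T. Ho, \emph{On the invariant surface area functionals in 3-dimensional CR geometry}, arXiv:2510.02632.

\bibitem{Hopf} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.

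\bibitem{La} H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) 92 (1970), 335--374.

\bibitem{MS} E. Musso and F. Salis, \emph{The Cauchy--Riemann strain functional for Legendrian curves in the 3-sphere}, arXiv:2003.01713.

\end{thebibliography}

\end{document}
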